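\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathcal X}

\title{Efficient and rate-optimal jump activity estimation\\ for pure-jump semimartingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We estimate the jump activity index $\beta$ of a locally stable pure-jump It\^o semimartingale from $n$ equidistant observations on a fixed interval. The drift, the scale and the residual jumps, of index $\beta'<\beta$, are unknown adapted processes. Todorov (2015) obtained a central limit theorem at rate $\sqrt n$ for $\beta>1$ and $\beta'<\beta/2$. In the same model, and for all $\beta>2/3$, we construct an estimator whose asymptotic variance is the Cram\'er--Rao bound for an i.i.d.\ stable sample with unknown scale. No estimator can do better. We then find the exact minimax rate for all $0<\beta'<\beta<2$ and all H\"older exponents in $[0,1]$ of the drift and the scale. In particular, the thresholds $2/3$ and $\beta/2$ are sharp.
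\end{abstract}

\section{Introduction}

We observe, at the times $0,1/n,\dots,1$, a process of the form
\begin{equation}\label{eq:X}
dX_t=\alpha_t\,dt+\sigma_{t-}\,dL_t+dY_t .
\end{equation}
Here $L$ is a pure-jump L\'evy process with L\'evy density $A|x|^{-1-\beta}+\nu'(x)$, where $\nu'(x)=O(|x|^{-1-\beta'})$ near zero, and $Y$ is a pure-jump process of activity at most $\beta'<\beta$. The processes $\alpha$, $\sigma$ and $Y$ are unknown and may depend on $L$. Our aim is to determine how well the jump activity index $\beta$ can be estimated.

Estimators based on power variations at two time scales were studied in \cite{TT11} and, with differenced increments, in \cite{T13}. Todorov \cite{T15} lowered their variance substantially by using the empirical characteristic function of self-normalized increments. His central limit theorem, which is our starting point, holds for $\beta\in(1,2)$ and $\beta'<\beta/2$. Later work treats a time-varying index \cite{T17}, noisy observations \cite{JT18}, multipower variations \cite{K22} and random sampling times \cite{TV22}. Efficient estimators are known in parametric models: see \cite{BM18} for stable L\'evy processes and \cite{CG20} for stochastic differential equations with parametric coefficients. When $X$ also has a Brownian part the rates are slower; see \cite{AJ09,JKLM12,B16,M20}. To our knowledge, for the nonparametric model \eqref{eq:X} neither the best asymptotic variance nor the optimal rate outside the $\sqrt n$ range has been determined.

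We answer both questions. Theorem~\ref{thm:eff} gives an estimator with
\[
\sqrt n\,(\widehat\beta_n-\beta)\stackrel{\mathcal L}{\longrightarrow}N\bigl(0,1/I(\beta)\bigr),
\]
where $I(\beta)$ is the Fisher information for the index of a symmetric stable law with unknown scale. This variance is optimal. In the model of \cite{T15} the result holds for $\beta>2/3$ and $\beta'<\beta/2$. Theorem~\ref{thm:rate} covers all other cases, including rough coefficients. If the drift and the scale have H\"older exponents $H$ and $h$, the minimax rate is
\begin{equation}\label{eq:rate}
\delta_n(\beta)=n^{-\theta\varpi},\qquad
\theta=\frac\beta2\wedge(\beta-\beta'),\qquad
\varpi=\varpi(\beta)=\frac1\beta\wedge\frac{1+H}{1+\theta}\wedge\frac{1+h}{\beta+\theta},
\end{equation}
without logarithmic factors.

The efficient estimator rests on the identity $S_1+\dots+S_m\stackrel{d}{=}m^{1/\beta}S_1$ for i.i.d.\ symmetric stable variables. It yields moment conditions that hold whatever the scale is, so estimating the local scale creates no bias. We evaluate these conditions by $U$-statistics over short blocks. This removes the drift without the loss of information that comes from differencing only adjacent increments. Finally, since $\log2/\log3$ is irrational, the conditions for $m=2$ and $m=3$ together span the efficient score.

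Several ingredients are borrowed. Normalizing by the preceding block comes from \cite{T15}. Our first-stage estimator combines the differences of \cite{T13} with smooth thresholds as in \cite{JKLM12}. $U$-statistics based on sum-stability appear in \cite{Fan} for i.i.d.\ data, and the characterization of stable laws by $m=2,3$ goes back to L\'evy. Reaching efficiency through many characteristic-function moments, with a ridge penalty, follows \cite{FM81,CF00}. The one-step correction with a discretized pilot is due to Le Cam. In our lower bounds a nuisance component hides a change of the parameter, as in \cite{JR14}, and it does so by reacting to $X$ between observation times. Liu \cite{Liu} recently used reactive jumps of this kind to mimic a change of Brownian volatility. We use reactive jumps, scales and drifts to mimic a change of index.

Section~\ref{sec:set} gives the assumptions and Section~\ref{sec:con} the estimators. Sections~\ref{sec:eff} and~\ref{sec:rate} state the two theorems. Section~\ref{sec:proofs} contains the proofs.

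\section{Setting and assumptions}\label{sec:set}

We state the assumptions directly in terms of $X$. Let $X$ be an It\^o semimartingale on $(\Omega,\mathcal F,(\mathcal F_t),\PP)$ with spot characteristics $(b_t^X,0,F_t)$, relative to an odd truncation function $\kappa$. Its spot exponent is
\[
\psi_t(u)=iub_t^X+\int\bigl(e^{iux}-1-iu\kappa(x)\bigr)F_t(dx).
\]
Fix constants $C>1$, $\beta'\in(0,2)$, $H,h\in[0,1]$, $\bar h\in(1/2,1]$ and $r>0$. The index $\beta$ ranges over a compact interval $B\subset(\beta',2)$ on which
\begin{equation}\label{eq:r}
1/r>1/\beta-1/2 .
\end{equation}
For a given $\beta$, this allows $r$ slightly above $\beta$, and it allows $r=2$ if $\beta>1$. All processes below are progressively measurable.

\begin{assumption}\label{A}
We have $\psi_t(u)=iua_t-c_t|u|^\beta+\rho_t(u)$, where $a$ is real-valued, $1/C\le c_t\le C$ and $|\rho_t(u)|\le C(1+|u|)^{\beta'}$.
\end{assumption}

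\begin{assumption}\label{B}
We have $a=a'+a''$ and $c=c'+c''+M$, where for $0\le t\le s\le1$:
\begin{itemize}
\item[(a)] $|a'_s-a'_t|\le C(s-t)^H$ and $|c'_s-c'_t|\le C(s-t)^h$;
\item[(b)] $\E\sup_{v\in[t,s]}|a''_v-a''_t|^r\le C(s-t)$ and $\E|c''_s-c''_t|\le C(s-t)^{\bar h}$;
\item[(c)] $M$ is a continuous martingale with $\langle M\rangle_s-\langle M\rangle_t\le C(s-t)$.
\end{itemize}
We also allow $H=\infty$, which means that $a'$ is constant in time and $a''=0$.
\end{assumption}

Let $\X(\beta)$ be the class of processes that satisfy both assumptions. We say that $X$ satisfies them \emph{locally} if, for every $\epsilon>0$, it coincides on $[0,1]$ with probability at least $1-\epsilon$ with a member of $\X(\beta)$, where $C$ may depend on $\epsilon$. Limit theorems for a fixed process extend at once to such $X$.

\begin{proposition}\label{prop}
Let $X$ be given by \eqref{eq:X} and satisfy Assumptions A and B of \cite{T15} with residual index $\beta_0'\ge0$. If $\beta_0'\ge1$, suppose also that $L$ and $Y$ have no common jumps. Then $X$ locally satisfies Assumptions \ref{A} and \ref{B} above with $H=h=1$ and any $\beta'\in(\beta_0',\beta)$. If $\beta>1$, this remains true when $\alpha$ and $\sigma$ have Brownian parts with locally bounded coefficients and jumps of any index below $2$.
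\end{proposition}

The central limit theorem of \cite{T15} requires $\beta_0'<\beta/2<1$, so its setting is covered in full.

\section{Construction of the statistics}\label{sec:con}

Write $\Delta_n=1/n$ and $\Delta_i^nX=X_{i/n}-X_{(i-1)/n}$. Let $f_{b,c}$ be the density with characteristic function $e^{-c|u|^b}$, and let $f_b=f_{b,1}$.

\subsection{Threshold estimators}
Fix an even $C^\infty$ function $g$ that is nondecreasing on $\mathbb R_+$, vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. For $0\le j<\lfloor n/4\rfloor$ put $D_j=\Delta^n_{4j+2}X-\Delta^n_{4j+1}X$ and $D_j'=\Delta^n_{4j+4}X-\Delta^n_{4j+3}X$. For $z>0$, the function
\[
\Psi_n(z,b)=\sum_j\Bigl[g\Bigl(\frac{D_j+D_j'}z\Bigr)-\frac12g\Bigl(\frac{2^{1/b}D_j}z\Bigr)-\frac12g\Bigl(\frac{2^{1/b}D'_j}z\Bigr)\Bigr]
\]
is nondecreasing in $b$. Let $\widetilde\beta(z)=\inf\{b\in[1/n,2]:\Psi_n(z,b)\ge0\}$, with $\inf\emptyset=2$. Writing $[z]_2$ for the largest integer power of $2$ not exceeding $z$, we set
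\[
\widetilde\beta_0=\widetilde\beta(n^{-1/3}),\qquad
\widetilde\beta_1=\widetilde\beta\bigl([n^{-1/\widetilde\beta_0}]_2\bigr),\qquad
\widetilde\beta_2=\widetilde\beta\bigl([n^{-\varpi(\widetilde\beta_0)}]_2\bigr).
\]
In the last formula, $\widetilde\beta_0$ is first projected onto $B$.

\subsection{Self-normalized $U$-statistics}
Choose integers $k=k_n\ge6$ and $\ell=\ell_n$ with
\begin{equation}\label{eq:kl}
\ell\to\infty,\qquad\log\ell=o(\log k),\qquad\log k=o(\log n).
\end{equation}
For example, take $\ell\sim\log n$ and $k\sim\exp\sqrt{\log n}$. For $0\le j\le J=\lfloor n/k\rfloor-1$, block $j$ consists of the indices $jk+1,\dots,(j+1)k$ and starts at time $t_j=jk/n$. For $m=1,2,3$, let $U_{j,m}(u)$ be the average of
\[
\cos\Bigl(u\sum_{l=1}^{2m}(-1)^l\Delta^n_{i_l}X\Bigr)
\]
over all ordered $2m$-tuples of distinct indices in block $j$.

Let $b\in(0,2]$ be a trial value. For $j\ge1$, let $\widehat c_j$ be $-\frac12\log U_{j-1,1}(n^{1/b})$ truncated to $[1/\ell,\ell]$, with $\widehat c_j=\ell$ if the logarithm is undefined. Put $v_j=(n/\widehat c_j)^{1/b}$. For $(m,u)$ in the grid $\{2,3\}\times\{1/\ell,2/\ell,\dots,\ell\}$ define
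\begin{align*}
\xi^b_{m,u}(x)&=2me^{-(2m-1)u^b}\cos(ux)-2e^{-mu^b}\cos(m^{1/b}ux)-2(m-1)e^{-2mu^b},\\
d_{m,u}&=\frac{2m\log m}{b}\,u^be^{-2mu^b}.
\end{align*}
The vector $\xi^b$ is centered under $f_b$. Its covariance matrix $\Sigma$ is explicit, because under $f_b$ the mean of $\cos(ux)\cos(vx)$ is $\frac12(e^{-|u+v|^b}+e^{-|u-v|^b})$. Set
\[
I_n(b)=d^\top(\Sigma+\ell^{-1}\mathrm{Id})^{-1}d,\qquad w=(\Sigma+\ell^{-1}\mathrm{Id})^{-1}d\,/\,I_n(b),
\]
and
\[
T_j(b)=\sum_{m,u}w_{m,u}\bigl[U_{j,m}(uv_j)-U_{j,1}(m^{1/b}uv_j)\bigr],\qquad
\widehat\beta(b)=b+\frac1J\sum_{j=1}^JT_j(b).
\]
Our estimator is
\[
\widehat\beta_n=\widehat\beta(\widehat b),\qquad \widehat b=\bigl(\lceil\sqrt n\,\widetilde\beta_1\rceil/\sqrt n\bigr)\wedge2 .
\]
It uses neither the stable density nor any of the constants of Section~\ref{sec:set}.

\section{Efficient jump activity estimation}\label{sec:eff}

We use the following standard facts about symmetric stable laws; see \cite{DM73,BM18}. Locally uniformly in $(b,c)\in(0,2)\times(0,\infty)$,
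\begin{equation}\label{eq:tail}
f_{b,c}(x)\asymp(1+|x|)^{-1-b}.
\end{equation}
Moreover, $(b,c)\mapsto\sqrt{f_{b,c}}$ is continuously differentiable in $L^2(dx)$, with nonsingular Fisher information. Let $s_b$ be the efficient score for $b$ at $c=1$, that is, $\partial_b\log f_{b,c}$ minus its projection in $L^2(f_b)$ on $\partial_c\log f_{b,c}$. Put $I(b)=\int s_b^2f_b\,dx$.

\begin{theorem}\label{thm:eff}
Suppose that for all $\beta\in B$,
\begin{equation}\label{eq:cond}
\beta'<\beta/2,\qquad H>1/\beta-1/2,\qquad h>1/2.
\end{equation}
\begin{itemize}
\item[(a)] Uniformly over $\beta\in B$ and $X\in\X(\beta)$,
\[
\sqrt{nI(\beta)}\,(\widehat\beta_n-\beta)\stackrel{\mathcal L}{\longrightarrow}\mathcal N,\qquad I_n(\widehat b)/I(\beta)\stackrel{\PP}{\longrightarrow}1,
\]
where $\mathcal N$ is standard normal.
\item[(b)] Let $\beta$ be interior to $B$ and let $B_0\subset B$ be a neighborhood of $\beta$. For all estimators $\check\beta_n$ and every even loss function $l\ge0$ that is nondecreasing on $\mathbb R_+$,
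\[
\liminf_{n\to\infty}\ \sup_{b\in B_0}\ \sup_{X\in\X(b)}\E\,l\bigl(\sqrt n(\check\beta_n-b)\bigr)\ge\E\,l\bigl(I(\beta)^{-1/2}\mathcal N\bigr).
\]
\end{itemize}
\end{theorem}

By (a), $\widehat\beta_n$ attains the bound in (b) for bounded continuous $l$ as $B_0$ shrinks to $\beta$. Asymptotically, the unknown processes in \eqref{eq:X} therefore cost no more than one unknown constant scale. By Proposition~\ref{prop}, the central limit theorem holds for each process in the model of \cite{T15} with $\beta>2/3$ and $\beta_0'<\beta/2$. If $a$ is constant, as it is for L\'evy processes, it holds for all $\beta\in(0,2)$.

\begin{remark}
The gain over \cite{T15} is strict for every choice of the tuning parameters there. For a stable process, Lemma~4 of \cite{T15} and the delta method expand the normalized error of that estimator as $n^{-1/2}\sum_iq(S_i-S_{i-1})+o_p(1)$. Here the $S_i$ are i.i.d.\ stable, and $q$ is even, continuous and nonconstant. With the Hoeffding decomposition $q(x-y)=q_1(x)+q_1(y)+q_2(x,y)$, the asymptotic variance is $4\E q_1^2+\E q_2^2$. The estimator is Fisher consistent at every scale, so the first term is at least $1/I(\beta)$ by the Cram\'er--Rao inequality. The second is positive, since $q_2=0$ would force $q$ to be affine.
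\end{remark}

\section{Optimal rates in the whole range}\label{sec:rate}

We now drop \eqref{eq:cond}. Recall $\delta_n(\beta)$ from \eqref{eq:rate}.

\begin{theorem}\label{thm:rate}
\begin{itemize}
\item[(a)] Uniformly over $\beta\in B$ and $X\in\X(\beta)$, we have $\widetilde\beta_2-\beta=O_p(\delta_n(\beta))$. If $\varpi(\beta)=1/\beta$ on $B$, the same holds for $\widetilde\beta_1$.
\item[(b)] For every $\beta$ interior to $B$ there is $\gamma>0$ such that, for all estimators $\check\beta_n$,
\[
\liminf_{n\to\infty}\ \max_{b\in\{\beta,\,\beta+\gamma\delta_n(\beta)\}}\ \sup_{X\in\X(b)}\PP\bigl(|\check\beta_n-b|\ge\gamma\delta_n(\beta)/2\bigr)\ge\frac13 .
\]
\end{itemize}
\end{theorem}

The minimax rate is thus $n^{-1/2}$ if and only if $\beta'\le\beta/2$, $H\ge1/\beta-1/2$ and $h\ge1/2$. All three thresholds in \eqref{eq:cond} are sharp. For $H=h=1$, which corresponds to \cite{T15},
\[
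\delta_n(\beta)=\begin{cases}
n^{-1/2},&\beta'\le\beta/2,\ \ \beta\ge2/3,\\
n^{-2\beta/(2+\beta)},&\beta'\le\beta/2,\ \ \beta\le2/3,\\
n^{-(1-\beta'/\beta)},&\beta'\ge\beta/2,\ \ \beta+\beta'\ge1,\\
n^{-2(\beta-\beta')/(1+\beta-\beta')},&\beta'\ge\beta/2,\ \ \beta+\beta'\le1.
\end{cases}
\]
These lower bounds already hold within the narrower model of \cite{T15}; see Remark~\ref{rem:sub}. At the other extreme, if the drift and the scale are merely bounded ($H=h=0$) and $\beta'\le\beta/2$, the rate is $n^{-1/3}\vee n^{-\beta/(2+\beta)}$.

We do not determine the best constant on the boundary of the region \eqref{eq:cond}. Also, when $\varpi<1/\beta$, our rate-optimal estimator requires knowledge of $\beta'$, $H$ and $h$.

\section{Proofs}\label{sec:proofs}

We write $\E_t=\E(\cdot\,|\,\mathcal F_t)$. The letter $K$ denotes constants that do not depend on $n$, $\beta\in B$ or $X\in\X(\beta)$, and inequalities are meant for large $n$. The variables $S,S_1,S_2,\dots$ are i.i.d.\ with density $f_\beta$ and independent of $\mathcal F$. To prove uniform statements, we let $\beta$ and $X$ depend on $n$. Passing to a subsequence, we may assume that $\beta$ converges.

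\subsection{Localization and proof of Proposition~\ref{prop}}
Choose $r\in(\beta,2)$ satisfying \eqref{eq:r}. By localization \cite[Section 4.4.1]{JP}, we may assume that the following are bounded: $|\sigma|$ and $1/|\sigma|$; the drifts and jumps of $\alpha$ and $\sigma$; the $r$th moments of their spot jump compensators; and $\int(|y|^{\beta'}\wedge1)\nu^Y_t(dy)$, where $\nu_t^Y$ is the spot jump compensator of $Y$.

If $\beta_0'<1$, we may take $\beta'<1$, and $Y$ is the sum of its jumps. Let $dt\,\overline F_t(dx,dy)$ be the compensator of the jump measure of $(L,Y)$. Then Assumption~\ref{A} holds with $c_t$ a constant multiple of $|\sigma_t|^\beta$, with $a_t=\alpha_t-\sigma_t\int\kappa\nu'\,dx$, and with
\[
\rho_t(u)=\int(e^{iu\sigma_tx}-1)\nu'(x)\,dx+\int e^{iu\sigma_tx}(e^{iuy}-1)\overline F_t(dx,dy).
\]
If $\beta_0'\ge1$ and there are no common jumps, the spot exponents add. We then take $a=\alpha$ and use $|e^{iux}-1-iu\kappa(x)|\le K(1+|u|)^{\beta'}(|x|^{\beta'}\wedge1)$.

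For Assumption~\ref{B}, take $c''=c$ and $\bar h=1/(r\vee1)$. Take $a''=a$ if $r\ge1$. Otherwise let $a''$ be the sum of the jumps of $a$, so that $a'$ is Lipschitz. The moment bounds are the standard estimates of \cite[Section 2.1.5]{JP}. For the last assertion take $r=2$ and $a''=a$, let $M$ be the continuous martingale part of $c$, and put $c''=c-M$. \qed

\subsection{Decompositions and additional notation}
Fix an interval $[t,t+\tau]\subset[0,1]$. Let $\varphi$ be a step function on it with $\mathcal F_t$-measurable values, such that $\int\varphi_s\,ds=0$ and $|\varphi|\le\bar u$ for a constant $\bar u$. Put
\begin{gather*}
V_s=\int_t^s\varphi_v\bigl(dX_v-(a'_t+a''_v)\,dv\bigr),\qquad Q_{v,s}=\exp\Bigl(-c_t\int_v^s|\varphi_x|^\beta dx\Bigr),\\
\Gamma_v=i\varphi_v(a'_v-a'_t)-(c_v-c_t)|\varphi_v|^\beta+\rho_v(\varphi_v).
\end{gather*}
By It\^o's formula, $e^{iV_s}-\int_t^se^{iV_v}(\Gamma_v-c_t|\varphi_v|^\beta)\,dv$ is a bounded, purely discontinuous martingale. It is therefore orthogonal to $M$. For $N\equiv1$ and for $N=M-M_t$, integration by parts applied to $v\mapsto N_ve^{iV_v}Q_{v,s}$ gives
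\begin{equation}\label{eq:duh}
\E_t\bigl(N_se^{iV_s}\bigr)=N_tQ_{t,s}+\E_t\int_t^sN_ve^{iV_v}Q_{v,s}\Gamma_v\,dv .
\end{equation}
Since $\varphi$ has integral zero, $\int\varphi\,dX-V_{t+\tau}=\int\varphi_v(a''_v-a''_t)\,dv$. Hence
\begin{equation}\label{eq:a2}
\E\Bigl(\Bigl|\int\varphi\,dX-V_{t+\tau}\Bigr|\wedge1\Bigr)\le K(\tau\bar u)^{r\wedge1}\tau^{1/(r\vee1)},
\end{equation}
and the left side vanishes if $H=\infty$.

\subsection{Preliminary results}

\begin{lemma}\label{lem:block}
Assume \eqref{eq:cond}, $\tau=n^{-1+o(1)}$ and $\bar u=n^{1/\beta+o(1)}$. There is $\iota>0$ such that, uniformly in $t$ and $\varphi$,
\[
\E\bigl|\E_te^{i\int\varphi\,dX}-Q_{t,t+\tau}\bigr|\le n^{-1/2-\iota}.
\]
\end{lemma}

\begin{proof}
If $r\ge1$, the bound in \eqref{eq:a2} is $n^{-(1-1/\beta+1/r)+o(1)}$, which suffices by \eqref{eq:r}. If $r<1$ it is $n^{-1+r(1/\beta-1)+o(1)}$. This suffices too, because \eqref{eq:cond} gives $\beta>2/3$ when $H<\infty$. So we may replace $\int\varphi\,dX$ by $V_{t+\tau}$ and apply \eqref{eq:duh} with $N\equiv1$.

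All parts of $\Gamma_v$ other than $-(M_v-M_t)|\varphi_v|^\beta$ contribute at most $K\epsilon_n$ in $L^1$, where
\[
\epsilon_n=\tau^{1+H}\bar u+\tau\bar u^{\beta'}+\tau^{1+(h\wedge\bar h)}\bar u^\beta.
\]
By \eqref{eq:cond}, $\epsilon_n\le n^{-1/2-2\iota}$ for some $\iota\in(0,1/8)$. Since $\varphi$ and $Q$ are $\mathcal F_t$-measurable, the remaining part contributes at most
\[
\tau\bar u^\beta\sup_v\E\bigl|\E_t\bigl((M_v-M_t)e^{iV_v}\bigr)\bigr|.
\]
Now $\E(c_v-c_t)^2\le K\E|c_v-c_t|\le K\tau^{1/2}$, so $\E|(M_v-M_t)(c_v-c_t)|\le K\tau^{3/4}$. By \eqref{eq:duh} with $N=M-M_t$, the supremum is at most $K(\epsilon_n+\tau^{7/4}\bar u^\beta)$. As $\tau\bar u^\beta=n^{o(1)}$, the claim follows.
\end{proof}

In the next two lemmas, $z$ is deterministic with $n^{-\varpi}/K\le z\le Kn^{-1/3}$. This range is nonempty because $\varpi>1/3$. Put $\varrho=\Delta_nz^{-\beta}$. The definitions of $\varpi$ and $\theta$ give
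\begin{equation}\label{eq:z}
\varrho\le K,\qquad \Delta_n^{1/2}+z^{\beta-\beta'}+\Delta_n^{1+H}/z+\varrho\Delta_n^h\le Kz^\theta .
\end{equation}
Let $\bar g(\lambda)=\E g(\lambda^{1/\beta}S)$ for $\lambda\ge0$.

\begin{lemma}\label{lem:g}
Let $\tau=4\Delta_n$, and let $\varphi$ be deterministic with values in $\{0,\pm1/z\}$. Put $\lambda=\int|\varphi_s|^\beta c_s\,ds$. Then
\[
\E\Bigl|\E_t\Bigl(g\Bigl(\int\varphi\,dX\Bigr)-\bar g(\lambda)\Bigr)\Bigr|\le K\varrho z^\theta .
\]
\end{lemma}

\begin{proof}
We first check that, for $H<\infty$, the bound in \eqref{eq:a2} is at most $K\varrho z^\theta$. If $r\ge1$, it is $K\varrho\Delta_n^{1/r}z^{\beta-1}\le K\varrho z^{\beta/r+\beta-1}$, and the exponent exceeds $\beta/2$ by \eqref{eq:r}. If $r<1$, it is $K\varrho\Delta_n^rz^{\beta-r}\le K\varrho z^{\beta-r(1-\theta)/2}$, because $\Delta_n^2\le Kz^{1+\theta}$. Since $\theta\le\beta/2$,
\[
\beta-\frac{r(1-\theta)}2-\theta\ge\frac{\beta r}2\Bigl(\frac1r-\frac1\beta+\frac12\Bigr)>0 .
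\]
We may therefore replace $\int\varphi\,dX$ by $V_{t+\tau}$.

Let $V^\circ_s=\int_t^s\varphi_v(dX_v-a_v\,dv)$. Then $|V_s-V_s^\circ|\le K\Delta_n^{1+H}/z\le Kz^\theta\le1/2$. It\^o's formula and Assumption~\ref{A} give $|1-\E e^{iuV_s^\circ}|\le K\varrho$ for $|u|\le1$. Integrating over $u\in[0,1]$, we obtain
\begin{equation}\label{eq:V0}
\E\bigl((V_s^\circ)^2\wedge1\bigr)\le K\varrho .
\end{equation}

Write $1-g(x)=\int e^{iux}G(u)\,du$ with $G$ a real, even Schwartz function. Then $\bar g(x)=1-\int e^{-x|u|^\beta}G(u)\,du$ has two bounded derivatives on $\mathbb R_+$, and $\bar g'(0)=\int|u|^\beta G(u)\,du$. Put $\lambda_s=c_t\int_s^{t+\tau}|\varphi_v|^\beta dv\le K\varrho$. Apply \eqref{eq:duh} to $u\varphi$ with $N\equiv1$, and integrate against $G$. This gives
\[
\E_tg(V_{t+\tau})-\bar g(\lambda_t)=\E_t(A_1+A_2+A_3).
\]
Here $A_3$ comes from $\rho$ and satisfies $|A_3|\le K\Delta_nz^{-\beta'}\le K\varrho z^\theta$, while
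\begin{align*}
A_1&=\int_t^{t+\tau}\varphi_s(a'_s-a'_t)\,g'\bigl(V_s+\lambda_s^{1/\beta}S\bigr)\,ds,\\
A_2&=\int_t^{t+\tau}(c_s-c_t)|\varphi_s|^\beta\int|u|^\beta\cos(uV_s)e^{-\lambda_s|u|^\beta}G(u)\,du\,ds .
\end{align*}

The factor $g'$ in $A_1$ vanishes unless $|V_s^\circ+\lambda_s^{1/\beta}S|\ge1/2$. By \eqref{eq:V0} and \eqref{eq:tail}, this event has probability at most $K\varrho$. Hence $\E|A_1|\le K\varrho\Delta_n^{1+H}/z\le K\varrho z^\theta$.

The inner integral in $A_2$ equals $\bar g'(0)+O((V_s^2\wedge1)+\varrho)$. Moreover, $|c_s-c_t|$ is at most $K\Delta_n^h$ plus a nonnegative variable of mean at most $K\Delta_n^{1/2}$. So, by \eqref{eq:V0} and \eqref{eq:z},
\[
\E\bigl|A_2-\bar g'(0)(\lambda-\lambda_t)\bigr|\le K\varrho\bigl(\Delta_n^h(\varrho+z^{2\theta})+\Delta_n^{1/2}\bigr)\le K\varrho z^\theta .
\]
Finally, $|\bar g(\lambda)-\bar g(\lambda_t)-\bar g'(0)(\lambda-\lambda_t)|\le K\varrho|\lambda-\lambda_t|$. The right side has mean at most $K\varrho^2(\Delta_n^h+\Delta_n^{1/2})\le K\varrho z^\theta$.
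\end{proof}

\begin{lemma}\label{lem:root}
We have $\widetilde\beta(z)-\beta=O_p(z^\theta)$.
\end{lemma}

\begin{proof}
Fix $x>0$. The constants below do not depend on $x$. Put $b_\pm=\beta\pm xz^\theta$ and $q_\pm=2^{\beta/b_\pm-1}$. Let $\Lambda_j$ and $\Lambda_j'$ be the integrals of $z^{-\beta}c_s$ over the time spans of $D_j$ and $D_j'$. Both lie in $[\varrho/K,K\varrho]$.

Apply Lemma~\ref{lem:g} with the thresholds $z$ and $2^{-1/b_\pm}z$. Up to an $L^1$ error of $K\varrho z^\theta$, the $j$th summand of $\Psi_n(z,b_\pm)$ has the same $\mathcal F_{4j/n}$-conditional mean as
\[
\bar g(\Lambda_j+\Lambda_j')-\tfrac12\bar g(2q_\pm\Lambda_j)-\tfrac12\bar g(2q_\pm\Lambda_j').
\]
We have $\E(\Lambda_j-\Lambda_j')^2\le K\varrho^2(\Delta_n^h+\Delta_n^{1/2})\le K\varrho z^\theta$, and $\bar g''$ is bounded. With an error of the same order, we may thus replace the last display by
\begin{equation}\label{eq:signal}
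\bar g(\Lambda_j+\Lambda_j')-\bar g\bigl(q_\pm(\Lambda_j+\Lambda_j')\bigr).
\end{equation}
By \eqref{eq:tail}, $\bar g'(\lambda)=(\beta\lambda)^{-1}\E[\lambda^{1/\beta}Sg'(\lambda^{1/\beta}S)]$ is bounded away from zero on bounded subsets of $(0,\infty)$. So \eqref{eq:signal} has sign $\pm$ and modulus at least $x\varrho z^\theta/K$.

Since $0\le g\le1$, Lemma~\ref{lem:g} also shows that each summand has second moment at most $K\varrho$. The martingale part of $\Psi_n(z,b_\pm)$ therefore has $L^2$ norm at most $K(n\varrho)^{1/2}=Kn\varrho z^{\beta/2}\le Kn\varrho z^\theta$. By Markov's inequality, $\Psi_n(z,b_-)<0<\Psi_n(z,b_+)$ with probability at least $1-K/x$. On this event $b_-\le\widetilde\beta(z)\le b_+$, by monotonicity.
\end{proof}

\begin{lemma}\label{lem:w}
If $b=b_n\to b_\infty\in(0,2)$, then $I_n(b)\to I(b_\infty)$, $\sum|w_{m,u}|\le K\ell^{3/2}$ and
\[
\bigl\|w^\top\xi^b-s_b/I(b)\bigr\|_{L^2(f_b)}\to0 .
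\]
\end{lemma}

\begin{proof}
First fix $b$. Differentiating $\int\cos(ux)f_{b,c}(x)\,dx=e^{-cu^b}$ in $b$ and in $c$ shows that, in $L^2(f_b)$ and at $c=1$,
\[
\langle\xi^b_{m,u},\partial_c\log f_{b,c}\rangle=0,\qquad\langle\xi^b_{m,u},s_b\rangle=\langle\xi^b_{m,u},\partial_b\log f_{b,c}\rangle=d_{m,u}.
\]
We claim that $s_b$ lies in the closed span of $\{\xi^b_{m,u}:m\in\{2,3\},\,u>0\}$. Let $q$ be $s_b$ minus its projection on this span. Then $q$ is even, centered and orthogonal to $\partial_c\log f_{b,c}$. Put
\[
\Phi(u)=e^{u^b}\int q(x)\cos(ux)f_b(x)\,dx .
\]
The relation $\langle q,\xi^b_{m,u}\rangle=0$ reads $\Phi(m^{1/b}u)=m\Phi(u)$. The continuous function $x\mapsto e^{-x}\Phi(e^{x/b})$ thus has periods $\log2$ and $\log3$, so it is constant. Hence the Fourier transform of $qf_b$ is a multiple of $|u|^be^{-|u|^b}$, and $q$ is a multiple of $\partial_c\log f_{b,c}$. Therefore $q=0$, which proves the claim.

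Now let $b=b_n$. The function
\[
x\mapsto\|x^\top\xi^b-s_b\|^2_{L^2(f_b)}+|x|^2/\ell=x^\top(\Sigma+\ell^{-1}\mathrm{Id})x-2x^\top d+I(b)
\]
is minimized at $x=I_n(b)w$, with minimum $I(b)-I_n(b)$. Given $\epsilon>0$, choose a finite combination of the $\xi^{b_\infty}_{m,u}$ within $\epsilon$ of $s_{b_\infty}$. Keep its coefficients and move its frequencies to the nearest grid points. The maps $(b,u)\mapsto\xi^b_{m,u}\sqrt{f_b}$ and $b\mapsto s_b\sqrt{f_b}$ are continuous in $L^2(dx)$, so the upper limit of the minimum is at most $\epsilon^2$. The minimum therefore tends to zero. This gives both convergences, as well as $|w|^2\le K\ell$. The bound on $\sum|w_{m,u}|$ follows because the grid has $2\ell^2$ points.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rate}(a)}
By Lemma~\ref{lem:root}, $\widetilde\beta_0-\beta=O_p(n^{-\theta/3})=o_p(1/\log n)$. Since $\varpi$ is Lipschitz on $B$, the ratio $n^{-\varpi(\widetilde\beta_0)}/n^{-\varpi(\beta)}$ tends to $1$ in probability. With probability tending to one, the threshold of $\widetilde\beta_2$ is then one of the three deterministic numbers $2^i[n^{-\varpi(\beta)}]_2$, $i\in\{-1,0,1\}$. Apply Lemma~\ref{lem:root} to each of them. The argument for $\widetilde\beta_1$ is the same. \qed

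\subsection{Proof of Theorem~\ref{thm:eff}}
Under \eqref{eq:cond} we have $\theta=\beta/2$ and $\varpi=1/\beta$, so $\widehat b-\beta=O_p(n^{-1/2})$ by Theorem~\ref{thm:rate}(a). With probability arbitrarily close to one, $\widehat b$ thus takes one of a bounded number of deterministic values $b=\beta+O(n^{-1/2})$. The claim on $I_n(\widehat b)$ follows from Lemma~\ref{lem:w}. For the rest of (a), it suffices to show for each such sequence $b$ that
\begin{equation}\label{eq:goal}
\sqrt n\bigl(\widehat\beta(b)-\widehat\beta(\beta)\bigr)\stackrel{\PP}{\longrightarrow}0,\qquad
\sqrt{nI(\beta)}\bigl(\widehat\beta(\beta)-\beta\bigr)\stackrel{\mathcal L}{\longrightarrow}\mathcal N .
\end{equation}
All bounds below are uniform in $j$. By \eqref{eq:kl}, $\ell^Kk^{-\epsilon}\to0$ and $k^Kn^{-\epsilon}\to0$ for all $K,\epsilon>0$.

\emph{Step 1: reduction to stable blocks.} Define $U^*_{j,m}$ and $T_j^*(b)$ by replacing each $\Delta_i^nX$ in block $j$ with $(c_{t_j}\Delta_n)^{1/\beta}S_i$, keeping $v_j$ unchanged. Let $Z$ be one of $U_{j,1}(n^{1/b})$, $T_j(b)$, $T_j(\beta)$, or a product of two of them. Then $Z$ is a linear combination of terms $\cos\int\varphi\,dX$ with $\varphi$ as in Lemma~\ref{lem:block} and $\tau=k\Delta_n$. Its coefficients are deterministic, with absolute sum at most $\ell^K$. The starred version of such a term has conditional mean $Q_{t_j,t_{j+1}}$. Hence
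\begin{equation}\label{eq:star}
\E\bigl|\E_{t_j}Z-\E_{t_j}Z^*\bigr|\le\ell^Kn^{-1/2-\iota}=o(n^{-1/2}).
\end{equation}

\emph{Step 2: the normalization.} The $U$-statistic $U^*_{j-1,1}(n^{1/b})$ has conditional variance at most $K/k$ and conditional mean $\exp(-2c_{t_{j-1}}n^{\beta/b-1})$. Also $n^{\beta/b-1}=1+O(n^{-1/2}\log n)$ and $\E|c_{t_j}-c_{t_{j-1}}|\le K(k/n)^{1/2}$. With \eqref{eq:star}, this gives
\[
\E\bigl|U_{j-1,1}(n^{1/b})-e^{-2c_{t_j}}\bigr|\le Kk^{-1/2}.
\]
Put $\mu_j=c_{t_j}\Delta_nv_j^\beta=c_{t_j}n^{\beta/b-1}\widehat c_j^{\,-\beta/b}$. Markov's inequality at level $k^{-1/3}$ and the truncation of $\widehat c_j$ yield
\begin{equation}\label{eq:mu}
\PP\bigl(|\mu_j-1|>k^{-1/4}\bigr)\le Kk^{-1/6},\qquad|\log\mu_j|\le K\log\ell .
\end{equation}

\emph{Step 3: the conditional mean.} With $y_{m,u}=2m\mu_ju^\beta$, we have
\[
\E_{t_j}T_j^*(b)=\sum_{m,u}w_{m,u}\bigl(e^{-y_{m,u}}-e^{-m^{\beta/b-1}y_{m,u}}\bigr)
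=(\beta-b)\sum_{m,u}w_{m,u}\frac{\log m}b\,y_{m,u}e^{-y_{m,u}}+O(\ell^K/n).
\]
If $y_{m,u}$ is replaced by $2mu^b$, the last sum becomes $w^\top d=1$. The function $ye^{-y}$ is Lipschitz in $\log y$, so by \eqref{eq:mu} this replacement changes the sum by at most $\ell^Kk^{-1/6}$ in $L^1$. Together with \eqref{eq:star}, we get $\E|\E_{t_j}T_j(b)-(\beta-b)|=o(n^{-1/2})$. Therefore
\begin{equation}\label{eq:mart}
\sqrt n\bigl(\widehat\beta(b)-\beta\bigr)=\frac{\sqrt n}J\sum_{j=1}^J\bigl(T_j(b)-\E_{t_j}T_j(b)\bigr)+o_p(1).
\end{equation}

\emph{Step 4: the conditional variance.} Given $\mathcal F_{t_j}$, apply the Hoeffding decomposition to each $U$-statistic in $T_j^*(b)$. The kernels are bounded by $1$ and have order at most $6$. So, up to a remainder with second moment at most $\ell^K/k^2$,
\[
T_j^*(b)-\E_{t_j}T_j^*(b)=\frac1k\sum_{i\in\text{block }j}w^\top\xi^*(S_i),
\]
where $\xi^*_{m,u}(x)$ is the $f_\beta$-centered version of
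\[
2me^{-(2m-1)\mu_ju^\beta}\cos\bigl(u\mu_j^{1/\beta}x\bigr)-2e^{-m^{\beta/b}\mu_ju^\beta}\cos\bigl(m^{1/b}u\mu_j^{1/\beta}x\bigr).
\]
Note that $\E(\cos uS-\cos u'S)^2\le2|u-u'|^\beta$. On $\{|\mu_j-1|\le k^{-1/4}\}$, the function $\xi^*_{m,u}$ is thus within $\ell^Kk^{-\beta/8}$ in $L^2(f_\beta)$ of the $f_\beta$-centered version of $\xi^b_{m,u}$. Off this event both functions are bounded, and \eqref{eq:mu} applies.

Next, $|w^\top\xi^b|\le\ell^K$ and $\|\sqrt{f_b}-\sqrt{f_\beta}\|_{L^2(dx)}=O(n^{-1/2})$. So Lemma~\ref{lem:w} and the continuity of $b\mapsto s_b\sqrt{f_b}$ give $\|w^\top\xi^b-s_\beta/I(\beta)\|_{L^2(f_\beta)}\to0$. Altogether,
\[
k\,\E\Bigl(T_j^*(b)-\E_{t_j}T_j^*(b)-\frac1k\sum_{i\in\text{block }j}\frac{s_\beta(S_i)}{I(\beta)}\Bigr)^2\to0 .
\]
This also holds for $b=\beta$. By \eqref{eq:star}, we conclude that in $L^1$
\[
k\operatorname{Var}\bigl(T_j(\beta)\,|\,\mathcal F_{t_j}\bigr)-1/I(\beta)\to0,\qquad
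k\operatorname{Var}\bigl(T_j(b)-T_j(\beta)\,|\,\mathcal F_{t_j}\bigr)\to0 .
\]
Since $Jk/n\to1$, the second relation and \eqref{eq:mart} give the first part of \eqref{eq:goal}. The martingale differences in \eqref{eq:mart} are bounded by $k\ell^K/\sqrt n\to0$. The first relation and the martingale central limit theorem then give the second part of \eqref{eq:goal}. This proves (a).

\emph{Step 5: the lower bound.} Let $X$ be the L\'evy process with exponent $-c\,n^{1-b/\beta}|u|^b$, where $(b,c)=(\beta,1)+O(n^{-1/2})$. Then $X\in\X(b)$ for large $n$, and the variables $n^{1/\beta}\Delta_i^nX$ are i.i.d.\ with density $f_{b,c}$. Part (b) is the local asymptotic minimax theorem \cite[Theorem 8.11]{vdV} for this regular parametric model. \qed

\subsection{Proof of Theorem~\ref{thm:rate}(b)}
Fix $\beta$. Put $\varepsilon=n^{-\varpi}$ and $\delta=\gamma\varepsilon^\theta=\gamma\delta_n(\beta)$, where $\gamma\in(0,1)$ is small. The constants $K$ do not depend on $\gamma$. By the two-point method, it suffices to find members of $\X(\beta)$ and $\X(\beta+\delta)$ whose observations are within total variation distance $K\gamma+o(1)$. Throughout, $y=|u|^\beta$ and $f=f_{\beta,1/2}$.

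Call a positive smooth function $F$ on $(0,\infty)$ \emph{tame} if $|(u\partial_u)^jF|\le KF$ for $j\le6$. We extend such functions evenly to $\mathbb R$. Tameness is preserved by positive linear combinations, products, quotients and compositions. Powers are tame, and so are $\tanh$, $R(x)=(1-e^{-x})/x$ and $1-R$. The representation
\[
\chi(v):=(1+v^2)^{\delta/2}-1=\frac\delta2v^2\int_0^1(1+xv^2)^{\delta/2-1}dx
\]
shows that $\chi$ is tame and that
\begin{equation}\label{eq:chi}
\chi(v)\le(\delta/s)|v|^s\qquad\text{for }\delta\le s\le2 .
\end{equation}

\begin{lemma}\label{lem:F}
Let $F$ be tame and $\Lambda>0$.
\begin{itemize}
\item[(a)] If $F(u)\le\Lambda|u|^s$ for a fixed $s\in(0,4)$, then away from the origin the inverse Fourier transform of $F$ is a function bounded by $K\Lambda|x|^{-1-s}$.
\item[(b)] If $F(u)\le\Lambda y(1+y)^K$ and $\varsigma\in[1/2,1]$, then $Fe^{-\varsigma y}$ is the Fourier transform of $qf$ for a real function $q$ with $|q|\le K\Lambda$.
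\end{itemize}
\end{lemma}

\begin{proof}
In both cases, the function $m$ to be inverted satisfies $|(u\partial_u)^jm|\le K\Lambda|u|^s$ for $j\le6$, with $s=\beta$ in (b). Split $m$ by a smooth dyadic partition of unity. Integration by parts bounds the inverse transform of the piece at $|u|\asymp2^l$ by $K\Lambda2^{l(1+s)}(1\wedge(2^l|x|)^{-6})$. Summing over $l\in\mathbb Z$ gives $K\Lambda|x|^{-1-s}$. In (b) the inverse transform is also bounded by $\int|m|\le K\Lambda$, and \eqref{eq:tail} completes the proof.
\end{proof}

\paragraph{An intermediate L\'evy process.}
Let $L^\varepsilon$ be the L\'evy process with exponent $-|u|^\beta(1+\varepsilon^2u^2)^{\delta/2}$. It exists as a subordinate Brownian motion, because $x^{\beta/2}(1+\varepsilon^2x)^{\delta/2}$ is a complete Bernstein function when $\beta+\delta<2$ \cite[Chapter 7]{SSV}. It has no Gaussian part and has an even L\'evy density $\nu^\varepsilon$.

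Let $\nu_0$ and $\nu_1$ be the L\'evy densities for the exponents $-|u|^\beta$ and $-\varepsilon^\delta|u|^{\beta+\delta}$. Then $\nu_1(x)=(1+O(\delta))\nu_0(x)(\varepsilon/|x|)^\delta$. The exponent of $L^\varepsilon$ differs from these two exponents by the tame functions $y\chi(\varepsilon u)$ and $y|\varepsilon u|^\delta\chi(1/(\varepsilon u))$, respectively. Away from the origin, the inverse Fourier transform of an exponent is its L\'evy measure. So \eqref{eq:chi} and Lemma~\ref{lem:F}(a) give, for each fixed $s$,
\begin{align}
|\nu^\varepsilon-\nu_0|(x)&\le K\delta\,\nu_0(x)(\varepsilon/|x|)^s,\qquad0<s\le2,\label{eq:nu0}\\
|\nu^\varepsilon-\nu_1|(x)&\le K\delta\,\nu_0(x)(|x|/\varepsilon)^s,\qquad0<s<\beta.\label{eq:nu1}
\end{align}

\emph{Claim.} For $\varsigma\in[1,1+\sqrt\gamma]$, the process $(L^\varepsilon_{\varsigma t})_{t\le1}$ is within total variation distance $K\gamma$ of a member of $\X(\beta+\delta)$. If $\theta=\beta-\beta'$, it is itself a member, with $|\rho_t(u)|\le K\gamma|u|^{\beta'}$.

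To see this, note that $\varepsilon^\delta\to1$, so $\varsigma\varepsilon^\delta\in[1/C,C]$ for small $\gamma$. If $\theta=\beta-\beta'$, then \eqref{eq:chi} with $s=\theta+\delta$ gives $y|\varepsilon u|^\delta\chi(1/(\varepsilon u))\le K\gamma|u|^{\beta'}$, as required. If $\theta=\beta/2$, use \eqref{eq:nu1} with $s=3\beta/4$ for $|x|\le\varepsilon$ and with $s=\beta/4$ otherwise. This gives
\[
\int(\sqrt{\nu^\varepsilon}-\sqrt{\nu_1})^2dx\le\int\frac{(\nu^\varepsilon-\nu_1)^2}{\nu_1}\,dx\le K\delta^2\varepsilon^{-\beta}=K\gamma^2 .
\]
Poisson random measures on $[0,1]\times\mathbb R$ with intensities $\varsigma\nu^\varepsilon$ and $\varsigma\nu_1$ have Hellinger affinity $\exp(-\frac\varsigma2\int(\sqrt{\nu^\varepsilon}-\sqrt{\nu_1})^2dx)$. The two symmetric L\'evy processes are the same functional of their jump measures, so the claim follows.

\paragraph{A randomized perturbation.}
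Let $L^0$ be the L\'evy process with exponent $-|u|^\beta$. Let $Z_i$ be $n^{1/\beta}$ times its increment over the first half of the $i$th sampling interval, so that $Z_i$ has density $f$. Suppose that, with conditional probability $p(Z_i)$, we add an independent variable $\zeta$ to $n^{1/\beta}\Delta_i^nL^0$. The result has characteristic function $e^{-y/2}[e^{-y/2}-\widehat{pf}(u)(1-\E e^{iu\zeta})]$. This equals $e^{-y-q(u)}$ for a given function $q$ if
\begin{equation}\label{eq:coin}
\widehat{pf}(u)=e^{-y/2}\,\frac{1-e^{-q(u)}}{1-\E e^{iu\zeta}} .
\end{equation}
We will need to check that the solution $p$ takes values in $[0,1]$. Fix also a smooth probability density $\phi$ with compact support in $(1/2,1)$. The following four cases are exhaustive.

\paragraph{Case 1: $\varpi=1/\beta$ and $\theta=\beta/2$.}
Here $\delta=\gamma/\sqrt n$. Take the processes of Step 5 above with $(b,c)=(\beta,1)$ and $(b,c)=(\beta+\delta,1)$. The squared Hellinger distance between the observations is at most $Kn\delta^2=K\gamma^2$.

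\paragraph{Case 2: $\varpi=1/\beta$ and $\theta=\beta-\beta'$ (reactive jumps).}
Let $\zeta$ be Laplace distributed, with $\E e^{iu\zeta}=1/(1+u^2)$. Take $q(u)=y\chi(u)+A\delta u^2/(1+u^2)$, with a constant $A>0$ to be chosen. The right side of \eqref{eq:coin} is
\[
e^{-y/2}\Bigl[A\delta-A\delta\bigl(1-R(q)\bigr)+R(q)\,y\chi(u)(1+u^{-2})\Bigr].
\]
We have $R\le1$, $\chi(u)\le\delta u^2/2$ and $1-R(q)\le q\le\delta y(u^2+A)$. Lemma~\ref{lem:F}(b) gives $|p-A\delta|\le K_1\delta+K_1A(1+A)\delta^2$, with $K_1$ independent of $A$. Taking $A=2K_1$, we get $0\le p\le2A\delta$ for large $n$.

Let $X=L^0+Y$, where $Y$ is constructed as follows. It is constant on the first half of each sampling interval. On the second half of the $i$th interval it jumps at most once, with hazard rate $-2n\log(1-p(Z_i))\le Kn\delta$. The jump is an independent copy of $\varepsilon\zeta$. The spot exponent of $Y$ is bounded in modulus by
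\[
Kn\delta\,\frac{\varepsilon^2u^2}{1+\varepsilon^2u^2}\le Kn\delta|\varepsilon u|^{\beta'}=K\gamma|u|^{\beta'},
\]
so $X\in\X(\beta)$.

By \eqref{eq:coin}, the observations of $X$ have the same law as those of $L^\varepsilon$ plus an independent compound Poisson process with rate $An\delta$ and jumps distributed as $\varepsilon\zeta$. By the claim and the last display, that sum belongs to $\X(\beta+\delta)$.

\paragraph{Case 3: $\varpi=(1+h)/(\beta+\theta)<1/\beta$ (reactive scale).}
Put $\eta=\sqrt\gamma\,n^{-h}$ and let $\E e^{iu\zeta}=e^{-\eta y}$. Take
\[
q=\eta y/2+q_0,\qquad q_0(u)=(1+\eta/2)\,y\,\chi(\varepsilon n^{1/\beta}u).
\]
The right side of \eqref{eq:coin} is
\[
e^{-y/2}\Bigl[\frac12+\frac12\tanh\frac{\eta y}4+e^{-\eta y/2}\,\frac{q_0}{\eta y}\,\frac{R(q_0)}{R(\eta y)}\Bigr].
\]
By \eqref{eq:chi} with $s=\beta$, we have $q_0/(\eta y)\le K\delta n\varepsilon^\beta y/\eta=K\sqrt\gamma\,y$. Also $1/R(\eta y)\le1+y$. Lemma~\ref{lem:F}(b) gives $|p-1/2|\le K\sqrt\gamma\le1/2$.

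At the midpoint of the $i$th interval, toss a coin with success probability $p(Z_i)$. On that interval set $c_t=1+\eta\phi(nt-i+1)$ in case of success, and $c_t=1$ otherwise. Then $c$ is adapted, and
\[
|c_s-c_t|\le K\eta\,(n|s-t|\wedge1)\le K\sqrt\gamma\,|s-t|^h.
\]
So $X=\int c^{1/\beta}dL^0$ belongs to $\X(\beta)$. A success multiplies the conditional characteristic function of $n^{1/\beta}\Delta_i^nX$ by $e^{-\eta y}$. By \eqref{eq:coin}, the observations of $X$ have the same law as those of $(L^\varepsilon_{(1+\eta/2)t})$, and the claim applies.

\paragraph{Case 4: $\varpi=(1+H)/(1+\theta)<1/\beta$ (reactive drift).}
Using \eqref{eq:nu0} for $|x|\ge\varepsilon$ and \eqref{eq:nu1} for $|x|<\varepsilon$, we find $\nu^\varepsilon\ge(1-K\delta)\nu_0$. Hence $\nu_2:=2\nu^\varepsilon-\nu_0\ge\nu_0/2$. Let $\Theta$ be the odd increasing map that transports $\nu_0$ to $\nu_2$. For $x>0$ and $x'=\Theta(x)$,
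\[
(x'/x)^\beta=\int_{x'}^\infty\nu_2\Big/\int_{x'}^\infty\nu_0\ \ge\frac12 .
\]
By \eqref{eq:nu0}, this ratio differs from $1$ by at most $K\delta(\varepsilon/x')^s$. Therefore $|x'-x|\le K\delta x'(\varepsilon/x')^s$. The choice $s=1$ gives $|\Theta(x)-x|\le K_2\delta\varepsilon$ for all $x$. Now integrate $(x'-x)^2$ against $\nu_2(x')\le K\nu_0(x')(1+(\varepsilon/x')^s)$, with $s=(2-\beta)/4$ for $x'\le\varepsilon$ and $s=1$ otherwise. This gives
\[
\int(\Theta(x)-x)^2\nu_0(x)\,dx\le K\delta^2\varepsilon^{2-\beta}.
\]

Let $W_i$ be the compensated sum of $\Theta(\Delta L^0_t)-\Delta L^0_t$ over the first half of the $i$th interval. Adding $W_i$ to $\Delta_i^nL^0$ changes the L\'evy density on that half from $\nu_0$ to $\nu_2$, and by symmetry no drift arises. Since $(\nu_2+\nu_0)/2=\nu^\varepsilon$, the variables $\Delta_i^nL^0+W_i$ have the same joint law as the increments of $L^\varepsilon$.

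The variable $W=W_i/(K_2\delta\varepsilon)$ is symmetric and infinitely divisible. Its L\'evy measure is carried by $[-1,1]$, and its variance is at most $Kn^{\beta\varpi-1}$. Hence $\E e^{\lambda W}\le\exp(Kn^{\beta\varpi-1}e^\lambda)$ for $\lambda>0$. Taking $e^\lambda=n^{1-\beta\varpi}$ gives $\PP(|W_i|>K_3\delta\varepsilon)\le Kn^{-2}$, where $K_3=2K_2/(1-\beta\varpi)$.

On the $i$th interval define the adapted drift
\[
a_t=nW_i1_{\{|W_i|\le K_3\delta\varepsilon\}}\,\phi(nt-i+1).
\]
As $\delta\varepsilon=\gamma n^{-1-H}$, we have $|a_s-a_t|\le K\gamma|s-t|^H$. So $X=L^0+\int a_t\,dt$ belongs to $\X(\beta)$. Outside an event of probability at most $K/n$, its increments equal $\Delta_i^nL^0+W_i$ for all $i$. The claim completes the proof. \qed

\begin{remark}\label{rem:sub}
For $H=h=1$, Case 3 does not occur. The other constructions can be placed in the model of \cite{T15} with bounds that do not depend on $n$. Indeed, when $\theta=\beta-\beta'$, \eqref{eq:nu1} with $s=\theta$ gives $|\nu'(x)|\le K|x|^{-1-\beta'}$, and the Laplace jumps of Case 2 obey the same bound. In Case 2 we also have $\int|x|^{\beta'}\nu^Y_t(dx)\le K$.

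In Case 4 the time derivative $\dot a$ is bounded by $K\gamma$. Replace $a$ by $\alpha_t=\int_0^t\dot a_s(ds-dN_s)$, where $N$ is an independent unit-rate Poisson process. Then $\alpha$ satisfies Assumption B of \cite{T15}, and $\alpha=a$ on the event $\{N_1=0\}$. The lower bound follows with $1/3$ replaced by $1/(3e)$.
\end{remark}

\begin{thebibliography}{99}\small
\bibitem{AJ09} Y. A\"it-Sahalia and J. Jacod (2009). Estimating the degree of activity of jumps in high frequency data. \emph{Ann. Statist.} 37, 2202--2244.
\bibitem{BM18} A. Brouste and H. Masuda (2018). Efficient estimation of stable L\'evy process with symmetric jumps. \emph{Stat. Inference Stoch. Process.} 21, 289--307.
\bibitem{B16} A. D. Bull (2016). Near-optimal estimation of jump activity in semimartingales. \emph{Ann. Statist.} 44, 58--86.
\bibitem{CF00} M. Carrasco and J.-P. Florens (2000). Generalization of GMM to a continuum of moment conditions. \emph{Econometric Theory} 16, 797--834.
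\bibitem{CG20} E. Cl\'ement and A. Gloter (2020). Joint estimation for SDE driven by locally stable L\'evy processes. \emph{Electron. J. Stat.} 14, 2922--2956.
\bibitem{DM73} W. H. DuMouchel (1973). On the asymptotic normality of the maximum-likelihood estimate when sampling from a stable distribution. \emph{Ann. Statist.} 1, 948--957.
\bibitem{Fan} Z. Fan (2001). \emph{Estimation Problems for Distributions with Heavy Tails}. Dissertation, Universit\"at G\"ottingen.
\bibitem{FM81} A. Feuerverger and P. McDunnough (1981). On the efficiency of empirical characteristic function procedures. \emph{J. Roy. Statist. Soc. Ser. B} 43, 20--27.
\bibitem{JP} J. Jacod and P. Protter (2012). \emph{Discretization of Processes}. Springer.
\bibitem{JR14} J. Jacod and M. Rei\ss{} (2014). A remark on the rates of convergence for integrated volatility estimation in the presence of jumps. \emph{Ann. Statist.} 42, 1131--1144.
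\bibitem{JT18} J. Jacod and V. Todorov (2018). Limit theorems for integrated local empirical characteristic exponents from noisy high-frequency data with application to volatility and jump activity estimation. \emph{Ann. Appl. Probab.} 28, 511--576.
\bibitem{JKLM12} B.-Y. Jing, X.-B. Kong, Z. Liu and P. Mykland (2012). On the jump activity index for semimartingales. \emph{J. Econometrics} 166, 213--223.
\bibitem{K22} A. Kolokolov (2022). Estimating jump activity using multipower variation. \emph{J. Bus. Econom. Statist.} 40, 128--140.
\bibitem{Liu} Y. Liu (2026). Volatility of volatility and leverage under infinite-variation jumps: a square-root law. arXiv:2612.00542.
\bibitem{M20} F. Mies (2020). Rate-optimal estimation of the Blumenthal--Getoor index of a L\'evy process. \emph{Electron. J. Stat.} 14, 4165--4206.
\bibitem{SSV} R. Schilling, R. Song and Z. Vondra\v{c}ek (2012). \emph{Bernstein Functions}, 2nd ed. De Gruyter.
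\bibitem{TV22} A. Theopold and M. Vetter (2022). On the estimation of the jump activity index in the case of random observation times. arXiv:2206.11593.
\bibitem{T13} V. Todorov (2013). Power variation from second order differences for pure jump semimartingales. \emph{Stochastic Process. Appl.} 123, 2829--2850.
\bibitem{T15} V. Todorov (2015). Jump activity estimation for pure-jump semimartingales via self-normalized statistics. \emph{Ann. Statist.} 43, 1831--1864.
\bibitem{T17} V. Todorov (2017). Testing for time-varying jump activity for pure jump semimartingales. \emph{Ann. Statist.} 45, 1284--1311.
\bibitem{TT11} V. Todorov and G. Tauchen (2011). Limit theorems for power variations of pure-jump processes with application to activity estimation. \emph{Ann. Appl. Probab.} 21, 546--588.
\bibitem{vdV} A. W. van der Vaart (1998). \emph{Asymptotic Statistics}. Cambridge University Press.
\end{thebibliography}

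\end{document}
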